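# Mathias, Hechler and Laver generics have the same degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak, Dzhafarov, Hirst and Slaman proved that every Mathias $n$-generic computes a Cohen $n$-generic. For $n\ge3$ we strengthen this to an exact factorization. There is a computable homeomorphism $G\mapsto(A,C)$ under which $G$ is Mathias $n$-generic if and only if $A$ is Mathias $n$-generic and $C$ is Cohen $(n-1)$-generic relative to $A$. This follows from a general isomorphism theorem, which also shows that computable Mathias, Hechler and Laver forcing have the same $n$-generic degrees. We also show that a set computes a Mathias $n$-generic if and only if it computes a high set and a Cohen $(n-1)$-generic relative to that set. The level $n-1$ is optimal, and the relativization is necessary.

## 1. Introduction

Throughout, $n\ge 3$. A *computable Mathias condition* is a pair $(D,E)$ with $D$ finite, $E$ infinite and computable, and $\max D<\min E$. It determines
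$$[D,E]=\{G\in[\omega]^\omega: D\subseteq G\subseteq D\cup E\},$$
where $[\omega]^\omega$ is the space of infinite subsets of $\omega$. Extension of conditions is inclusion of these sets. A set is *Mathias $n$-generic* if it meets or avoids every $\Sigma^0_n$ set of conditions. It is *weakly* Mathias $n$-generic if it meets every dense such set.

A set $C$ is *Cohen $m$-generic relative to $A$* if it meets or avoids every set of binary strings that is c.e. in $A^{(m-1)}$. A set $A$ is *high* if $A'\ge_T\emptyset''$. By Martin's theorem [6], this holds exactly when $A$ computes a function dominating all computable functions.

### Previous results

Cholak, Dzhafarov and Hirst [2] began the systematic study of Mathias $n$-generics. We use the following facts from their paper.

- **(F1)** Every Mathias $n$-generic is high.
- **(F2)** If $G$ is Mathias $n$-generic, then $G^{(n-1)}\equiv_T G'\oplus\emptyset^{(n)}$.
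- **(F3)** Some Mathias $n$-generic is computable from $\emptyset^{(n)}$.

They also proved that $G\oplus B$ computes a Cohen $n$-generic whenever $G$ is Mathias $n$-generic and $B\le_T\emptyset^{(n-1)}$ is bi-immune. They asked whether $B$ is needed, and what form of van Lambalgen's theorem holds for Mathias forcing.

Cholak, Dzhafarov, Hirst and Slaman [3] answered the first question: *every Mathias $n$-generic computes a Cohen $n$-generic*. To my knowledge this is the best previous result in this direction. Cholak, Dzhafarov and Soskova [4] later studied when Mathias generics over one Turing ideal compute Mathias generics over another.

### New results

A *computable homeomorphism* is a bijection which, together with its inverse, is given by a Turing functional. In particular it preserves Turing degrees. The forcings below have computable conditions and are defined in Section 2.

**Theorem A.** *Take any two of the following forcings: Mathias, Hechler, Laver, Mathias $\times$ Cohen, and Mathias $\times$ Mathias. There is a computable homeomorphism between their underlying spaces which, for every $n\ge3$, maps the $n$-generics onto the $n$-generics and the weak $n$-generics onto the weak $n$-generics.*

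This contrasts with set theory, where Hechler forcing adds Cohen reals but Mathias and Laver forcing do not [1].

**Theorem B.** *There is a computable homeomorphism $G\mapsto(A,C)$ from $[\omega]^\omega$ onto $[\omega]^\omega\times2^\omega$ such that, for every $n\ge3$, the following are equivalent:*

1. *$G$ is Mathias $n$-generic;*
2. *$A$ is Mathias $n$-generic and $C$ is Cohen $(n-1)$-generic relative to $A$.*

In (2) the set $A$ is high, so $A^{(n-2)}\ge_T\emptyset^{(n-1)}$ and $C$ is Cohen $n$-generic. Theorem B therefore strengthens the theorem of [3] in three ways. The set $C$ is generic relative to a second Mathias $n$-generic $A\le_TG$, the two sets together recover $G$, and the converse holds. It also gives an answer to the van Lambalgen question of [2].

**Corollary C.** *Every Mathias $n$-generic degree is the join of two Cohen $n$-generic degrees. It is also the join of two Mathias $n$-generic degrees that form a minimal pair.*

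**Theorem D.** *A set computes a Mathias $n$-generic if and only if it computes a high set $A$ and a set that is Cohen $(n-1)$-generic relative to $A$.*

**Theorem E.**

1. *Some Mathias $n$-generic computes no set that is even weakly Cohen $n$-generic relative to a high set.*
2. *There are a high set $A$ and a set $C$, Cohen $(n-2)$-generic relative to $A$, such that $A\oplus C$ computes no weakly Mathias $n$-generic set.*
3. *For every set $Y$ there are a high set $A$ and a set $C$, Cohen $1$-generic relative to $A\oplus Y$, such that $A\oplus C$ computes no weakly Mathias $3$-generic set.*

So $n-1$ can be neither raised nor lowered in Theorem D. Taking $Y=\emptyset^{(\omega)}$ in (3), a high set can compute an arithmetically Cohen generic set without computing a Mathias $3$-generic.

**Sources of ideas.** The matching of clopen pieces in Section 3 is inspired by the Knaster–Reichbach method for extending homeomorphisms [5]. Keeping a finite list of guessed conditions, with the growth of a generic serving as a clock, appears in [4]. Lemma 4.1 is the usual product argument, as in Yu's theorem for Cohen generics [8]. Section 5 is an effective counterpart of Truss's theorem [7] that a dominating real and a Cohen real over it yield a Hechler real.

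## 2. Admissible forcings

Let $\mathcal N=\omega^\omega$. We write $\preceq$ for the initial segment relation, $[\sigma]$ for the cone of functions extending $\sigma$, and $\#\sigma$ for the code of $\sigma$.

A *Laver tree* is a tree $T\subseteq\omega^{<\omega}$ with a node, its *stem*, such that every node is comparable with the stem and every node extending the stem has infinitely many immediate successors. A *Laver set* will mean the set $p$ of paths through a **computable** Laver tree $T_p$. An *index* for $p$ is an index for the characteristic function of $T_p$. If $\sigma\in T_p$ extends the stem and $h$ is computable, put
$$p(\sigma,h)=\{f\in p:\ \sigma\prec f\text{ and } f(x)\ge h(x)\text{ for all }x\ge|\sigma|\}.$$
This is a Laver set with stem $\sigma$.

**Definition.** A family $\mathbb P$ of Laver sets, ordered by inclusion, is *admissible* if:

- **(A1)** $\mathcal N\in\mathbb P$;
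- **(A2)** the set of indices of members of $\mathbb P$ is $\Sigma^0_3$;
- **(A3)** for $p\in\mathbb P$, every set $p(\sigma,h)$ contains a member of $\mathbb P$.

Members of $\mathbb P$ are called *conditions*. Let $Z\ge_T\emptyset''$. A set $\mathcal W\subseteq\mathbb P$ is *$Z$-c.e.* if it is given by a $Z$-c.e. set of indices. A function $f$ *meets* $\mathcal W$ if it lies in a member of $\mathcal W$. It *avoids* $\mathcal W$ if it lies in a condition containing no member of $\mathcal W$.

We call $f$ *$\mathbb P$-generic over $Z$* if it meets or avoids every $Z$-c.e. set of conditions, and *weakly $\mathbb P$-generic over $Z$* if it meets every dense one. Genericity implies weak genericity. *(Weak) $n$-genericity* is the case $Z=\emptyset^{(n-1)}$.

### Examples

In each example (A1) is clear. For (A2), membership says that there exist finite data and indices satisfying a $\Pi^0_2$ condition.

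**Laver forcing** consists of all Laver sets. **Hechler forcing** consists of the sets $\mathcal N(\sigma,h)$. Both clearly satisfy (A3).

**Mathias forcing.** Identify $G=\{g_0<g_1<\cdots\}$ with its *gap function* $x\mapsto g_x-g_{x-1}-1$, where $g_{-1}=-1$. This is a computable homeomorphism of $[\omega]^\omega$ with $\mathcal N$. It makes $[D,E]$ a Laver set with stem of length $|D|$. The oracle $\emptyset''$ translates between indices for $(D,E)$ and indices for its tree, so our (weak) $n$-genericity agrees with that of [2].

To check (A3), let $\sigma$ correspond to the finite set $D'$, and put $b_{-1}=\max D'$, with $\max\emptyset=-1$. Choose a computable sequence $b_0<b_1<\cdots$ in $E$ with
$$b_i-b_{i-1}-1\ge\max\{h(x):x\le|D'|+i\}.$$
Then $[D',\{b_0,b_1,\dots\}]\subseteq[D,E](\sigma,h)$.

**Products.** Identify $(A,C)\in[\omega]^\omega\times2^\omega$ with $x\mapsto 2a(x)+C(x)$, where $a$ is the gap function of $A$. Mathias $\times$ Cohen consists of the rectangles $[D,E]\times[\tau]$ with $\tau\in2^{<\omega}$ and $|\tau|=|D|$. Mathias $\times$ Mathias consists of the rectangles $[D,E]\times[D',E']$ with $|D|=|D'|$, the two gap functions being combined by a computable bijective pairing with $\langle a,b\rangle\ge a$. In both cases (A3) follows by thinning the first coordinate.

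Dropping the requirement of equal lengths does not change the generics of either product, because every rectangle is the union of the equal-length rectangles it contains.

### Equivalences

An *equivalence* from $\mathbb P$ to $\mathbb Q$ is a computable homeomorphism $\Theta:\mathcal N\to\mathcal N$ such that:

- for every $p\in\mathbb P$, the set $\Theta(p)$ contains a member of $\mathbb Q$;
- for every $q\in\mathbb Q$, the set $\Theta^{-1}(q)$ contains a member of $\mathbb P$.

**Lemma 2.1.** *Let $\Theta$ be an equivalence between admissible families $\mathbb P$ and $\mathbb Q$, and let $Z\ge_T\emptyset''$. Then $f$ is (weakly) $\mathbb P$-generic over $Z$ if and only if $\Theta(f)$ is (weakly) $\mathbb Q$-generic over $Z$.*

*Proof.* By symmetry it suffices to prove the forward implications. For Laver sets $p,q$, the relation $\Theta(p)\subseteq q$ is $\Pi^0_1$ in their indices: it says that the finite output of $\Theta$ on each node of $T_p$ lies in $T_q$. Using $\Theta^{-1}$, the relation $q\subseteq\Theta(p)$ is also $\Pi^0_1$.

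Given a $Z$-c.e. set $\mathcal W\subseteq\mathbb Q$, the set
$$\mathcal W^*=\{p\in\mathbb P:\Theta(p)\subseteq q\text{ for some }q\in\mathcal W\}$$
is therefore $Z$-c.e. If $f$ meets $\mathcal W^*$, then $\Theta(f)$ meets $\mathcal W$. Moreover,
$$\text{if $\Theta(p)$ contains a member of $\mathcal W$, then $p$ contains a member of $\mathcal W^*$.}\tag{1}$$
Hence $\mathcal W^*$ is dense whenever $\mathcal W$ is. This proves the weak case.

Now suppose $f$ is generic and avoids $\mathcal W^*$ via $p_0$. Consider the conditions $p\in\mathbb P$ such that either

- $\Theta(p)\subseteq q\subseteq\Theta(p_0)$ for some $q\in\mathbb Q$, or
- $p\subseteq[\sigma]$ for some $\sigma\notin T_{p_0}$.

They form a $Z$-c.e. set. Every condition contained in $p_0$ has an extension of the first kind. By (A3), every other condition has an extension of the second kind. So $f$ lies in such a $p$, which must be of the first kind because $f\in p_0$. The corresponding $q$ contains $\Theta(f)$, and by (1) it contains no member of $\mathcal W$. ∎

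## 3. The isomorphism theorem

By Lemma 2.1, Theorem A is a consequence of the following result.

**Theorem 3.1.** *There is an equivalence between any two admissible families $\mathbb P$ and $\mathbb Q$.*

We build matching, successively finer partitions of two copies of $\mathcal N$. Along the way we commit to mapping parts of certain $\mathbb P$-conditions onto parts of $\mathbb Q$-conditions. We cannot decide whether a proposed commitment is legitimate. We therefore arrange that an illegitimate one concerns only the empty set, and we refine the partitions without knowing which commitments are legitimate.

First replace $\mathbb P$ by the family of all sets $p(\operatorname{stem}p,h)$ with $p\in\mathbb P$ and $h$ computable. This family is admissible, it includes $\mathbb P$, and each of its members contains a member of $\mathbb P$. Do the same for $\mathbb Q$. An equivalence between the enlarged families is also one between the original families. So we may assume:
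$$\text{$\mathbb P$ and $\mathbb Q$ are closed under }p\mapsto p(\operatorname{stem}p,h)\text{ for computable }h.\tag{2}$$

### 3.1. Cells, entries and states

A *cell with root $\gamma$* is a set $[\gamma]\setminus([\xi_1]\cup\dots\cup[\xi_r])$, where $r\ge0$ and each $\xi_i$ properly extends $\gamma$. Cells are given by these finite descriptions. Such a cell contains $[\gamma^\frown a]$ for all but finitely many $a$. Hence cells are nonempty, and we have:

**(L)** If $p$ is a Laver set and $\gamma\in T_p$ is at least as long as the stem, then $p$ meets every cell with root $\gamma$.

A *presentation* is a pair $(R,R^+)$, given by indices, where $R\subseteq\omega^{<\omega}$ is a computable tree and $R^+\subseteq R$ is c.e. Write $[R]$ for the set of paths through $R$. The presentation is

- *exact* if $[R]$ is a Laver set and $R^+=T_{[R]}$;
- *void* if $[R]=\emptyset$ and $R^+$ is finite.

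An *entry* $\varepsilon$ is a pair of presentations $(R,R^+)$ and $(S,S^+)$. We write $K=[R]$ and $L=[S]$, with subscripts matching that of $\varepsilon$. The entry is *good* if both presentations are exact, $K\in\mathbb P$ and $L\in\mathbb Q$. It is *void* if both presentations are void. The *trivial* entry has $R=R^+=S=S^+=\omega^{<\omega}$, and is good.

A *state* of *height* $k$ is a tuple
$$u=(U,V,\ell;\varepsilon_0,\dots,\varepsilon_k).$$
Here $U$ and $V$ are cells, called the left and right cells. The number $\ell$ bounds the lengths of the strings in their descriptions. The $\varepsilon_i$ are entries, and $\varepsilon_0$ is trivial. We require that for some $j\le k$:

- **(S1)** $\varepsilon_0,\dots,\varepsilon_j$ are good and the remaining entries are void.
- **(S2)** For $i\le j$, the stems of $K_i$ and $L_i$ have length at most $\ell$, the set $K_i$ meets $U$, and $L_i$ meets $V$.
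- **(S3)** For $1\le i\le j$, the set $K_i\cap U$ is a nowhere dense subset of $K_{i-1}\cap U$, and $L_i\cap V$ is a nowhere dense subset of $L_{i-1}\cap V$.

The number $j$ is not part of the data, and no algorithm below uses it.

### 3.2. Adding an entry

By (A2), fix a $\Pi^0_2$ predicate $\pi_{\mathbb P}$ such that $a$ is an index of a member of $\mathbb P$ if and only if $\exists w\,\pi_{\mathbb P}(a,w)$. Fix $\pi_{\mathbb Q}$ similarly.

A *proposal* is a quadruple of numbers $(a,w,b,z)$. It is *correct at* the state $u$ above if:

1. all entries of $u$ are good;
2. $\pi_{\mathbb P}(a,w)$ and $\pi_{\mathbb Q}(b,z)$ hold, so that $a$ and $b$ index some $p\in\mathbb P$ and $q\in\mathbb Q$;
3. the stems of $p$ and $q$ have length at most $\ell$;
4. $\emptyset\ne p\cap U\subseteq K_k$ and $\emptyset\ne q\cap V\subseteq L_k$.

**Lemma 3.2.** *From a state $u$ of height $k$ and a proposal, one can compute an entry $\varepsilon_{k+1}$ such that $u^+=(U,V,\ell;\varepsilon_0,\dots,\varepsilon_{k+1})$ is a state. If the proposal is correct at $u$, then $\varepsilon_{k+1}$ is good, $K_{k+1}\subseteq p$ and $L_{k+1}\subseteq q$. Otherwise $\varepsilon_{k+1}$ is void.*

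*Proof.* Correctness is uniformly $\Pi^0_2$. Indeed, (1) says that $R_k^+$ is infinite, and (2) is $\Pi^0_2$. The cell $U$ is the union of a decidable set of cones of length $\ell$. So, given (2), the requirements on $p$ say:

- $T_p$ has two distinct nodes of length $\ell+1$;
- some $\sigma\in T_p$ of length $\ell$ has $[\sigma]\subseteq U$;
- every $\sigma\in T_p$ with $|\sigma|\ge\ell$ and $[\sigma]\subseteq U$ lies in $R_k$.

Each of these is $\Sigma^0_1$ or $\Pi^0_1$, and the same applies to $q$.

Write correctness as $\forall x\,\exists y\,\theta(x,y)$ with $\theta$ decidable. For a node $\sigma$ of a Laver tree, let $\lambda_\sigma$ be the leftmost path extending $\sigma$. Define a partial computable function $t$ by the following procedure on input $x$.

- For each $x'\le x$, search for $y$ with $\theta(x',y)$.
- Treating $a$ as an index of a Laver tree, find its nodes $\sigma$ with $\#\sigma\le x$ and compute $\lambda_\sigma(x)$ for each. Do the same for $b$.
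- If all this halts, let $t(x)$ be one more than the maximum of the running time and the values $\lambda_\sigma(x)$ found.

The relation "$t(x)$ is defined and at most $m$" is decidable. If the proposal is correct, then $t$ is total. Otherwise $t$ has finite domain.

Let $R$ consist of the strings $\sigma$ such that

- $t(x)$ is defined and $t(x)\le\sigma(x)$ whenever $\ell\le x<|\sigma|$, and
- for no $\tau\preceq\sigma$ does $\varphi_a(\tau)$ halt with output $0$ within $|\sigma|$ steps.

This is a computable tree. Let
$$R^+=\{\sigma\in R:\varphi_a(\sigma)=1\text{ and }t(\#\sigma)\text{ is defined}\}.$$
Define $(S,S^+)$ from $b$ in the same way. These two presentations form $\varepsilon_{k+1}$.

If the proposal is incorrect, both presentations are void, and $u^+$ is a state.

Suppose it is correct. Then
$$K_{k+1}=\{f\in p:f(x)\ge t(x)\text{ for all }x\ge\ell\}.$$
By (2), this belongs to $\mathbb P$, and its tree is $R^+$. It has the same stem and the same nodes of length $\ell$ as $p$, so it meets $U$. It is closed and omits every $\lambda_\sigma$ with $\sigma\in T_p$, and these paths are dense in $p$. Thus $K_{k+1}\cap U$ is nowhere dense in $p\cap U$, and hence in $K_k\cap U$. The same argument applies on the right. ∎

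### 3.3. Splitting a state

**Lemma 3.3.** *From a state $(U,V,\ell;\varepsilon_0,\dots,\varepsilon_m)$ one can effectively enumerate triples $(U',V',i)$, called pieces of type $i$, where $U'$ and $V'$ are cells and $i\le m$. With $j$ as in (S1), they satisfy the following.*

- **(a)** *The cells $U'$, indexed by the pieces, partition $U$. Their roots have length greater than $\ell$, and the cones of these roots lie in $U$. The same holds for the $V'$ and $V$.*
- **(b)** *For a piece of type $i$, the cell $U'$ meets $K_r$ and $V'$ meets $L_r$ for all $r\le\min(i,j)$. For $r>i$, we have $U'\cap K_r=V'\cap L_r=\emptyset$.*
- **(c)** *There are infinitely many pieces of each type $i\le j$, and finitely many of each type $i>j$.*
- **(d)** *A Laver set that meets $U$ and has stem of length at most $\ell$ meets infinitely many of the $U'$. The same holds on the right.*

*Proof.* We use rounds $i=m,m-1,\dots,0$. Round $i$ receives open sets $U^i\subseteq U$ and $V^i\subseteq V$, each given by an enumeration of cones, starting with $U^m=U$ and $V^m=V$. It enumerates the pieces of type $i$ and, if $i>0$, the sets $U^{i-1}$ and $V^{i-1}$. Since a round needs only enumerations as input, the rounds can run in parallel. We describe the left side. The right side is symmetric.

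*Round $i$.* Let $\Delta_i$ consist of the minimal strings $\sigma$ such that $|\sigma|\ge\ell$ and some initial segment of $\sigma$ appears in the enumeration of $U^i$ within $|\sigma|$ steps. Put
$$\Gamma_i=\{\sigma^\frown a:\sigma\in\Delta_i,\ a\in\omega\}.$$
The cones $[\gamma]$ for $\gamma\in\Gamma_i$ partition $U^i$. Moreover:

**(∗)** A Laver set that meets $U^i$ and has stem of length at most $\ell$ meets $[\gamma]$ for infinitely many $\gamma\in\Gamma_i$.

Let
$$O_s=\bigcup\{[\xi]:\xi\notin R_i,\ \#\xi\le s\}.$$
These sets increase to $\mathcal N\setminus K_i$. Call $\gamma\in\Gamma_i$ *ready at stage $s$* if $\#\gamma\le s$ and:

- $\gamma$ has appeared in $R_r^+$ by stage $s$, for every $r\le i$;
- if $i>0$, some $\xi\succ\gamma$ with $\#\xi\le s$ and $\xi\notin R_i$ has appeared in $R_{i-1}^+$ by stage $s$.

At stage $s$, if each side has a ready string not yet used in this round, *use* the one with least code on each side. Output a piece of type $i$ whose left cell is $[\gamma]\setminus O_s$, where $\gamma$ is the string used on the left, and whose right cell is defined symmetrically. Since $\gamma\in R_i$, the set $[\gamma]\setminus O_s$ is a cell with root $\gamma$.

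For $i>0$, put
$$U^{i-1}=\bigcup\{[\gamma]\cap O_s:\ s\in\omega,\ \gamma\in\Gamma_i\text{ is not used before stage }s\}.$$
Enumerate this set using only strings that extend members of $\Gamma_i$. Put $U^{-1}=\emptyset$.

*Verification.* We show by downward induction that

**(†)** $U^i$ meets $K_{\min(i,j)}$ and $V^i$ meets $L_{\min(i,j)}$.

For $i=m$ this is (S2). Assume it for $i$.

Suppose $i>j$. Then $R_i^+$ is finite, so only finitely many strings are used. Since $K_i=\emptyset$, every unused $\gamma\in\Gamma_i$ has $[\gamma]\subseteq U^{i-1}$. By (†) and (∗), one of these cones meets $K_j$. So (†) holds for $i-1$.

Suppose $i\le j$. We claim that $\gamma\in\Gamma_i$ eventually becomes ready if and only if $[\gamma]$ meets $K_i$. Readiness implies this by exactness. Conversely, if $[\gamma]$ meets $K_i$, then by (S3) it meets each $K_r$ with $r\le i$. If $i>0$, it also contains a point of $K_{i-1}\setminus K_i$, and a long initial segment of that point serves as $\xi$.

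By (†) and (∗), infinitely many strings become ready on each side. Readiness persists and least codes are used first, so all of them are used. If $i=0$, every string of $\Gamma_0$ is used. If $i>0$, take a string $\gamma$ used at stage $s$, with witness $\xi$. Then $[\xi]\subseteq[\gamma]\cap O_s\subseteq U^{i-1}$, and $[\xi]$ meets $K_{i-1}$. So (†) holds for $i-1$.

This completes the induction and proves (c).

In both cases, the cone of an unused string misses $K_i$ and so lies in $U^{i-1}$. The cone of a string $\gamma$ used at stage $s$ is divided into its cell and the set $[\gamma]\cap O_s=[\gamma]\cap U^{i-1}$. Thus $U^i$ is the disjoint union of $U^{i-1}$ and the left cells of type $i$. This gives (a).

For (b), the left root of a piece of type $i$ lies in $T_{K_r}$ for every $r\le\min(i,j)$, so (L) applies. If $r>i$, then $U'\subseteq U^i\subseteq U^{r-1}$, and $U^{r-1}$ misses $K_r$ by its definition.

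Finally, every left cell lies inside a single cone $[\gamma]$ with $\gamma\in\Gamma_m$. So (d) follows from (a) and (∗). ∎

### 3.4. The homeomorphism

Fix a computable list $c_0,c_1,\dots$ in which every proposal occurs infinitely often. We enumerate a tree of states. The only state of level $0$ is $(\mathcal N,\mathcal N,0;\varepsilon_0)$.

Let $u$ have level $s$ and height $k$. Apply Lemma 3.2 to $u$ and $c_s$, and then apply Lemma 3.3 to $u^+$. Each piece $(U',V',i)$ gives a child
$$(U',V',\ell';\varepsilon_0,\dots,\varepsilon_{i'})$$
of $u$. Here $\ell'>\ell$ is the greatest length of a string in the descriptions of $U'$ and $V'$. We set $i'=i$, except that **for every piece of type $k+1$ other than the first one enumerated we set $i'=k$**. Thus at most one child of $u$ has height $k+1$.

Each child is a state. Property (S2) follows from Lemma 3.3(b), and (S3) is preserved by passing to open subsets.

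By Lemma 3.3(a), the left cells of level $s$ partition $\mathcal N$, and their roots have length at least $s$. The cone of a child's left root lies in the parent's left cell. Consequently, along each infinite branch the left cells intersect in exactly one point, and every point arises from exactly one branch. The same holds on the right.

Let $\Theta$ send the left point of each branch to its right point. This is a bijection. To compute $\Theta(f){\upharpoonright} s$, search for the state of level $s$ whose left cell contains $f$, and read off the root of its right cell. The inverse is computed symmetrically. So $\Theta$ is a computable homeomorphism.

**Claim 1.** *If $\varepsilon_r$ is a good entry of a state $u$ in the tree, with cells $U$ and $V$, then $\Theta(K_r\cap U)=L_r\cap V$.*

*Proof.* Let $f\in K_r\cap U$. By Lemma 3.3(b), the child of $u$ whose left cell contains $f$ comes from a piece of type at least $r$. Since $r$ is at most the height of $u$, that child retains $\varepsilon_r$. Inductively, so does every later state on the branch of $f$. By (S2), all their right cells meet $L_r$. As $L_r$ is closed, $\Theta(f)\in L_r\cap V$. The reverse inclusion is symmetric. ∎

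**Claim 2.** *For every $p\in\mathbb P$, the set $\Theta(p)$ contains a member of $\mathbb Q$.*

*Proof.* Consider the states of level at least $|\operatorname{stem}p|$ whose left cell meets $p$. Let $k$ be the least height of such a state, and call those of height $k$ *minimal*. Every minimal state $u=(U,V,\ell;\varepsilon_0,\dots,\varepsilon_k)$ has three properties.

(i) *It has a minimal child with the same entries.* By Lemma 3.3(d), infinitely many children have a left cell meeting $p$. All of these have height at least $k$, and at most one has height $k+1$.

(ii) *All its entries are good.* Otherwise, by Lemma 3.3(c), only finitely many children would have height at least $k$.

(iii) *$p\cap U\subseteq K_k$.* If $f\in p\cap U$, all later states on the branch of $f$ have height at least $k$, so they retain $\varepsilon_k$. Their left cells all meet the closed set $K_k$, so $f\in K_k$.

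Fix a minimal state, and put $q=L_k\in\mathbb Q$. Choose a proposal $(a,w,b,z)$ such that $a$ and $b$ index $p$ and $q$, and $\pi_{\mathbb P}(a,w)$ and $\pi_{\mathbb Q}(b,z)$ hold. Using (i) repeatedly, pass to a minimal state with the same entries, at a level $s$ for which $c_s$ is this proposal. By (ii), (iii) and (S2), the proposal is correct at that state.

The added entry $\varepsilon_{k+1}$ is therefore good, and $K_{k+1}\subseteq p$. By Lemma 3.3(c) there is a piece of type $k+1$, so some child retains $\varepsilon_{k+1}$. Let $U'$ and $V'$ be its cells. By Claim 1,
$$\Theta(p)\supseteq\Theta(K_{k+1}\cap U')=L_{k+1}\cap V'.$$
This is a nonempty relatively open subset of $L_{k+1}\in\mathbb Q$. By (A3), it contains a member of $\mathbb Q$. ∎

The construction is symmetric, so $\Theta^{-1}(q)$ likewise contains a member of $\mathbb P$ for every $q\in\mathbb Q$. This proves Theorem 3.1, and hence Theorem A. ∎

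## 4. The van Lambalgen theorem

**Lemma 4.1.** *Let $Z\ge_T\emptyset''$. A pair $(A,C)$ is Mathias $\times$ Cohen generic over $Z$ if and only if $A$ is Mathias generic over $Z$ and $C$ is Cohen $1$-generic relative to $A'\oplus Z$.*

*Proof.* We use arbitrary rectangles as conditions.

Suppose $(A,C)$ is generic. Given a $Z$-c.e. set $\mathcal W$ of Mathias conditions, apply genericity to $\{p\times[\tau]:p\in\mathcal W,\ \tau\in2^{<\omega}\}$. It follows that $A$ meets or avoids $\mathcal W$. So $A$ is Mathias generic over $Z$.

For a binary string $\alpha$, say that $[D,E]$ *forces* $\alpha$ if for each $i<|\alpha|$:

- when $\alpha(i)=1$, the computation $\Phi_i^D(i)$ halts with all queries at most $\max D$;
- when $\alpha(i)=0$, there is no finite $F\subseteq E$ for which $\Phi_i^{D\cup F}(i)$ halts.

This relation is $\emptyset''$-decidable and preserved by extension. It implies $\alpha\prec B'$ for all $B\in[D,E]$. For each $m$, the conditions forcing some string of length $m$ are dense. Indeed, if $\Phi_i^{D\cup F}(i)$ halts for some finite $F\subseteq E$, we can add to $D$ both $F$ and an element of $E$ above $F$ and the use. Hence every $\alpha\prec A'$ is forced by a condition containing $A$.

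Let $J=W_e^{A'\oplus Z}$ be a set of binary strings. Consider the $Z$-c.e. set of rectangles $p\times[\tau]$ such that $p$ forces some $\alpha$ with $\tau\in W_e^{\alpha\oplus Z}$. If $(A,C)$ meets it, then $C$ meets $J$.

Otherwise $(A,C)$ avoids it via some $p_0\times[\tau_0]$. Suppose some $\tau\succeq\tau_0$ belongs to $J$, as witnessed by $\alpha\prec A'$. Take a condition $p\ni A$ forcing $\alpha$. Both $p$ and $p_0$ contain the infinite set $A$, so $p\cap p_0$ is a Mathias condition. The rectangle $(p\cap p_0)\times[\tau]$ then contradicts avoidance. So $C$ avoids $J$.

For the converse, let $\mathcal W$ be a $Z$-c.e. set of rectangles. We may assume it is closed under extension. The set
$$J=\{\tau: p\times[\tau]\in\mathcal W\text{ for some }p\ni A\}$$
is c.e. in $A'\oplus Z$. If $C$ meets $J$, then $(A,C)$ meets $\mathcal W$. Otherwise some $\tau_0\prec C$ has no extension in $J$. Then $A$ does not meet the $Z$-c.e. set
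$$\{p:p\times[\tau]\in\mathcal W\text{ for some }\tau\succeq\tau_0\},$$
so it avoids this set via some $p_0$. Now $(A,C)$ avoids $\mathcal W$ via $p_0\times[\tau_0]$. ∎

**Proof of Theorem B.** Use the homeomorphism of Theorem A from Mathias forcing to Mathias $\times$ Cohen. Apply Lemma 4.1 with $Z=\emptyset^{(n-1)}$. It remains only to note that a Mathias $n$-generic $A$ satisfies
$$A'\oplus\emptyset^{(n-1)}\equiv_TA^{(n-2)}.$$
For $n=3$ this is (F1). For $n\ge4$ it is (F2) at level $n-1$. ∎

**Proof of Corollary C.** Let $G$ be Mathias $n$-generic, and let $(A,C)$ be as in Theorem B. Symmetric difference with $A$ induces an $A$-computable automorphism of $2^{<\omega}$. So $C\mathbin\triangle A$, like $C$, is Cohen $(n-1)$-generic relative to $A$. Both are therefore Cohen $n$-generic, and
$$G\equiv_TA\oplus C\equiv_TC\oplus(C\mathbin\triangle A).$$

For the second assertion, Theorem A gives $G\equiv_TA\oplus B$ with $(A,B)$ $n$-generic for Mathias $\times$ Mathias. As in Lemma 4.1, both coordinates are Mathias $n$-generic, and in particular noncomputable.

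Suppose $\Phi^A=\Psi^B=X$. The pair $(A,B)$ cannot meet the $\emptyset''$-c.e. set of rectangles whose stems already give conflicting computations of $\Phi$ and $\Psi$. So it avoids this set via some $[D,E]\times q$. Every convergent value $\Phi^{D\cup F}(x)$ with $F\subseteq E$ finite must then equal $\Psi^B(x)$, and for each $x$ some such $F$ exists. Searching for one computes $X$. ∎

## 5. Which sets compute Mathias generics

**Proof of Theorem D.** The forward direction follows from Theorem B and (F1).

Conversely, let $A$ be high and let $C$ be Cohen $(n-1)$-generic relative to $A$. Put $Z=\emptyset^{(n-1)}$. Since $A'\oplus Z\le_TA^{(n-2)}$, the set $C$ is $1$-generic relative to $A'\oplus Z$. By Theorem A, it suffices to compute a Hechler $n$-generic from $A\oplus C$.

Let $c\in\mathcal N$ be the gap function of $C$. It meets or avoids every $(A'\oplus Z)$-c.e. subset of $\omega^{<\omega}$. To see this, translate each string $\rho$ into $0^{\rho(0)}1\cdots0^{\rho(|\rho|-1)}1$ and apply the genericity of $C$.

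Let $d\le_TA$ dominate all computable functions. Define
$$\psi_{e,r}(x)=\begin{cases}\varphi_e(x)&\text{if }\varphi_e(0),\dots,\varphi_e(x)\text{ all halt within }d(x)+r\text{ steps},\\0&\text{otherwise.}\end{cases}$$
These functions are uniformly $A$-computable. If $\varphi_e$ is not total, then $\psi_{e,r}$ is eventually $0$. If $\varphi_e$ is total, then $\psi_{e,r}$ agrees with it almost everywhere, and agrees with it everywhere when $r$ is large enough. In particular, each individual $\psi_{e,r}$ is computable.

Read a string $\rho\in\omega^{<\omega}$ as a sequence of triples $\rho(x)=\langle v_x,e_x,r_x\rangle$. Put
$$h_\rho=\max_{x<|\rho|}\psi_{e_x,r_x},\qquad \sigma_\rho(x)=v_x+h_{\rho\upharpoonright(x+1)}(x)\quad(x<|\rho|),$$
with the empty maximum equal to $0$. Then $q_\rho=\mathcal N(\sigma_\rho,h_\rho)$ is a Hechler condition, and its tree is $A$-computable uniformly in $\rho$. If $\rho\preceq\rho'$, then $q_{\rho'}\subseteq q_\rho$. Hence
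$$f=\bigcup_{\rho\prec c}\sigma_\rho$$
is computable from $A\oplus C$ and lies in $q_\rho$ for every $\rho\prec c$.

We claim that *every Hechler condition $\mathcal N(\sigma,h)\subseteq q_\rho$ contains $q_{\rho'}$ for some $\rho'\succeq\rho$.* We have $\sigma\succeq\sigma_\rho$, and $\sigma(x)\ge h_\rho(x)$ for $|\rho|\le x<|\sigma|$. For these $x$, append to $\rho$ the triples $\langle\sigma(x)-h_\rho(x),e^*,0\rangle$, where $e^*$ is an index of the zero function. Then append $\langle0,e,r\rangle$, where $\psi_{e,r}=h$. The resulting string $\rho'$ is as required.

Now let $\mathcal W$ be a $Z$-c.e. set of Hechler conditions. The relation $q_\rho\subseteq q$ is $\Pi^0_1(A)$, so
$$J=\{\rho:q_\rho\subseteq q\text{ for some }q\in\mathcal W\}$$
is c.e. in $A'\oplus Z$. If $c$ meets $J$, then $f$ meets $\mathcal W$. If $c$ avoids $J$ via $\rho$, then by the claim $f$ avoids $\mathcal W$ via $q_\rho$. Thus $f$ is Hechler $n$-generic. ∎

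For example, taking $A=\emptyset'$ shows that $C\oplus\emptyset'$ computes a Mathias $n$-generic for every Cohen $n$-generic $C$.

## 6. Sharpness

**Proof of Theorem E(1).** By (F3), take a Mathias $n$-generic $G\le_T\emptyset^{(n)}$. If $A$ is high, then $G\le_TA^{(n-1)}$. No set computable from $A^{(n-1)}$ is weakly Cohen $n$-generic relative to $A$, since the strings disagreeing with it form a dense $A^{(n-1)}$-computable set. ∎

**Proof of Theorem E(2).** Let $A=\emptyset'$. The usual construction gives a set $C\le_TA^{(n-2)}=\emptyset^{(n-1)}$ that is Cohen $(n-2)$-generic relative to $A$. If $G\le_TA\oplus C$, the conditions whose finite part is not an initial segment of $G$ form a dense $\Sigma^0_n$ set, and $G$ does not meet it. ∎

**Proof of Theorem E(3).** By Theorem A, it suffices to ensure that $A\oplus C$ computes no weakly Hechler $3$-generic function.

Regard each Turing functional $\Phi_e$ as a computable monotone map on strings. Call $\Phi_e$ *densely total* on a Hechler condition $q$ if every node of $T_q$ has extensions in $T_q$ with arbitrarily long outputs. This property is decidable by $\emptyset''$.

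List $\omega^{<\omega}$ computably as $\nu_0,\nu_1,\dots$, with each string after its proper initial segments. Using $\emptyset''$, list the total computable functions as $g_0,g_1,\dots$, and list the Hechler conditions as $p_0,p_1,\dots$, each occurring infinitely often.

*A tree of conditions.* Computably in $\emptyset''$, we define Hechler conditions $q_\nu=\mathcal N(\sigma_\nu,h_\nu)$, with $h_\nu$ even-valued, and Hechler conditions $r_s\subseteq p_s$. They will satisfy:

**(‡)** If $t,e\le s$ and $\Phi_e$ is densely total on $q_{\nu_t}$, then every node of $T_{q_{\nu_t}}$ has an extension $\tau$ in that tree with $\Phi_e(\tau)\notin T_{r_s}$.

At stage $s$ we first define $q_{\nu_s}$. Put $q_{\nu_0}=\mathcal N$, with $h_{\nu_0}=0$. For $s>0$, write $\nu_s=\mu^\frown i$, where $\mu=\nu_{s_0}$. Take the $i$th node of $T_{q_\mu}$ properly extending $\sigma_\mu$. By finitely many applications of (‡), extend it to a node $\tau\in T_{q_\mu}$ such that
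$$\Phi_e(\tau)\notin T_{r_t}\quad\text{whenever }s_0\le t<s,\ e\le t,\text{ and $\Phi_e$ is densely total on }q_\mu.\tag{3}$$
Put $q_{\nu_s}=\mathcal N(\tau,\max(h_\mu,2g_{|\mu|}))$, which is contained in $q_\mu$.

Next we define $r_s$. Consider the finitely many pairs $t,e\le s$ such that $\Phi_e$ is densely total on $q_{\nu_t}$. Through each node of $T_{q_{\nu_t}}$ we can uniformly compute a path $y\in q_{\nu_t}$ on which $\Phi_e$ is total. The resulting functions $\Phi_e(y)$ form a uniformly computable family. So we can find a computable $h$ that eventually strictly exceeds each of them. Put $r_s=p_s(\operatorname{stem}p_s,h)$. None of these functions lies in $r_s$, so (‡) holds.

*A branch.* We now choose, noneffectively, an infinite branch of $\omega^{<\omega}$. For each $e$ in turn we take the following two steps, with $\nu$ denoting the current node. Arithmetic on strings and functions is coordinatewise, and $W_e$ enumerates binary strings.

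1. Suppose some $\tau\in T_{q_\nu}$ properly extending $\sigma_\nu$ has an initial segment of $\tau\bmod2$ in $W_e^{\lfloor\tau/2\rfloor\oplus Y}$. Then move to a child of $\nu$ whose stem extends $\tau$. Otherwise move to any child.
2. If $\Phi_e$ is densely total on $q_\mu$ for all $\mu\succeq\nu$, stay at $\nu$. Otherwise choose $\mu\succeq\nu$ and a node $\tau\in T_{q_\mu}$ above which the outputs of $\Phi_e$ on $T_{q_\mu}$ have bounded length. Move to a child of $\mu$ whose stem extends $\tau$.

Let $f$ be the union of the stems along the branch. It lies in every $q_\nu$ on the branch. Put $a=\lfloor f/2\rfloor$ and $C=f\bmod2$, and let $A$ be the graph of $a$. Then $A\oplus C\equiv_Tf$. The function $a$ dominates every $g_m$, so $A$ is high.

*The set $C$ is $1$-generic relative to $A\oplus Y$.* If step 1 for $e$ found a string $\tau$, then $C$ meets $W_e^{a\oplus Y}$. Suppose it found none at the node $\nu$, but some $\eta\succeq\sigma_\nu\bmod2$ lies in $W_e^{a\oplus Y}$. Pad $\eta$ to a binary string $\eta'$ of length $m$, where $m$ exceeds both $|\sigma_\nu|$ and the use. Since $h_\nu$ is even-valued and $f\in q_\nu$, the string $2(a{\upharpoonright} m)+\eta'$ lies in $T_{q_\nu}$. It would have qualified in step 1, a contradiction. So $C$ avoids $W_e^{a\oplus Y}$.

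*No $\Phi_e(f)$ is weakly Hechler $3$-generic.* Suppose $\Phi_e(f)$ is total. By step 2, there is a node $\nu_{t_0}$ on the branch such that $\Phi_e$ is densely total on $q_\mu$ for all $\mu\succeq\nu_{t_0}$.

Fix $t\ge\max(t_0,e)$. Let $\mu$ be the last node on the branch whose position in the list is at most $t$. Then $\mu\succeq\nu_{t_0}$, and the successor of $\mu$ on the branch is $\nu_s$ for some $s>t$. By (3), $\Phi_e(f)\notin r_t$.

So $\Phi_e(f)$ does not meet $\{r_t:t\ge\max(t_0,e)\}$. This set is $\emptyset''$-c.e., and it is dense because every condition occurs infinitely often among the $p_t$. ∎

## References

1. T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
2. P. A. Cholak, D. D. Dzhafarov and J. L. Hirst, On Mathias generic sets, in *How the World Computes* (CiE 2012), Lecture Notes in Computer Science 7318, Springer, 2012, 129–138. arXiv:1201.6084.
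3. P. A. Cholak, D. D. Dzhafarov, J. L. Hirst and T. A. Slaman, Generics for computable Mathias forcing, *Ann. Pure Appl. Logic* 165 (2014), 1418–1428.
4. P. A. Cholak, D. D. Dzhafarov and M. I. Soskova, Genericity for Mathias forcing over general Turing ideals, *Israel J. Math.* 216 (2016), 583–604. arXiv:1505.02226.
5. B. Knaster and M. Reichbach, Notion d'homogénéité et prolongements des homéomorphies, *Fund. Math.* 40 (1953), 180–193.
6. D. A. Martin, Classes of recursively enumerable sets and degrees of unsolvability, *Z. Math. Logik Grundlagen Math.* 12 (1966), 295–310.
7. J. Truss, Sets having calibre $\aleph_1$, in *Logic Colloquium 76*, North-Holland, 1977, 595–612.
8. L. Yu, Lowness for genericity, *Arch. Math. Logic* 45 (2006), 233–238.
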